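\documentclass[12pt, twoside]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\Dom}{\mathbb{D}}
\newcommand*{\Ug}{\mathrm{U}}
\newcommand*{\fa}{\mathfrak{a}}
\newcommand*{\fb}{\mathfrak{b}}
\newcommand*{\Da}{\mathcal{D}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cI}{\mathcal{I}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cV}{\mathcal{V}}
\newcommand*{\cX}{\mathcal{X}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
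\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\KOMAoptions{abstract=on}

\title{A short proof of the Fourier-Jacobi expansion of the singular theta lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hofmann's formula for the Fourier-Jacobi expansion of the singular theta lift for $\Ug(1,1)\times\Ug(p,q)$. It applies to all $p,q\geq1$, all even lattices and all harmonic weak Maass forms of weight $2-p-q$. Unfolding along a real isotropic line removes the orbits of rank two, which account for most of the original calculation. We also correct some constants, prove convergence near the cusp, and show that the series can diverge away from it.
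\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{FH21}, Funke and Hofmann used a regularized theta integral to attach a Green form $\Phi(z,f,\psi)$ on the symmetric domain of $\Ug(p,q)$ to a harmonic weak Maass form $f$ of weight $k=2-p-q$. Its Fourier-Jacobi expansion was computed in all signatures by Hofmann \cite[Theorem 6.3]{Hof22}. The purpose of this paper is to give a simpler proof of that theorem.

There are two established ways to expand such integrals. Borcherds \cite{Bo98}, building on Harvey and Moore \cite{HM96}, chooses an isotropic vector, writes the theta kernel as a Poincar\'e series and unfolds to a strip. This leaves a lift for a smaller lattice, to be treated recursively. For applications to Kudla-Millson forms on orthogonal groups see \cite{Z24}, and compare \cite{LZZ26}. Kudla \cite{K16} chooses an isotropic plane and sorts the terms of the kernel, in the mixed model of the Weil representation, into $\mathrm{SL}_2(\Z)$-orbits of $2\times2$ matrices. Hofmann set the first method aside on account of the recursion and used the second. For $q=1$ there is also an expansion due to Bruinier, Howard and Yang \cite[Section 4]{BHY15}. For general $q$ we know of no proof other than Hofmann's.

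Most of the work in \cite{Hof22} goes into the orbits of rank two. Each unfolds to the whole upper half-plane, and the integral over $\Re\tau$ is a further Fourier transform, applied to the result of the passage to the mixed model.

These orbits can be avoided. Let the isotropic vector $\ell$ define the cusp. The centre of the Heisenberg group moves each vector orthogonal to the \emph{real} line $i\R\ell$ along that line. Therefore a single step of Borcherds' unfolding along $i\R\ell$ already separates the characters of the centre. The lift for the smaller lattice is invariant under the centre, so the non-constant Fourier-Jacobi coefficients require no recursion. The constant coefficient involves only matrices of rank at most one, and those of rank one also unfold to a strip. One lemma covers both cases.

As a result, the integral over $\Re\tau$ only selects a Fourier coefficient of $f$. We work at an arbitrary group element throughout, so no intertwining operators occur, and one Gaussian integral replaces the identities for Hermite and Laguerre polynomials. The proof quotes the transformation law of Siegel theta functions, the shape of the Fourier expansion of $f$, and the integral representation of $K_\nu$. It uses no result of \cite{Hof22} or \cite{K16}, nor Borcherds' reduction and expansion theorems.

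Several ideas are borrowed. The case $U=i\R$ of Lemma \ref{lemma:fourier} is a version of \cite[Theorem 5.2]{Bo98}, and the case $U=\C$ is Kudla's decomposition. The coordinates and the treatment of rank one follow \cite{K16,Hof22}. Our index set for the non-constant terms appears in \cite[Section 2.3]{K16}, where it is obtained by rearranging the finished product. The integral \eqref{eq:gauss} is a generating function for the known Fourier transforms of Hermite functions, cf.\ \cite[Lemma 4.1]{FM13}.

\subsection{Overview of results}

Write $z=n(w,0)n(0,r)a(t)\mu z_0$, where $r$ is the coordinate on the centre of the Heisenberg group and $t\to\infty$ at the cusp. Theorem \ref{thm:main} says that for $t$ above an explicit bound $t_0$, each component of the lift has an expansion
\[
c_0(t,w,\mu)+\sum_{\kappa\neq0}c_\kappa(t,w,\mu)\,e^{2\pi i\kappa r},
\]
and gives the coefficients as sums of $K$-Bessel functions over lattice vectors. As in \cite{Hof22}, one summand $\Phi_0$ of $c_0$ is left as a theta integral in signature $(p-1,q-1)$. The proof rests on Section \ref{sec:poincare} and the two lemmas of Section \ref{sec:unfolding}.

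Corollary \ref{cor:orbits} rewrites the result in Hofmann's notation. It differs from the printed statement in two ways. First, some constants have to be corrected; they are listed in Remark \ref{rmk:corrections}. Second, \cite[Theorem 6.3]{Hof22} puts no condition on $t$, and in that form it is false: Example \ref{ex:diverge} exhibits a divergent series at the base point. A corresponding condition appears in \cite[Theorem 2.1]{K16}. We do not claim that our $t_0$ is optimal.

\section{Setup and notation}

We write $e(x)=e^{2\pi ix}$ and $\tau=u+iv$. Let $\Gamma=\mathrm{SL}_2(\Z)$, let $\cF$ be its standard fundamental domain, and let $\Gamma_\infty$ be the subgroup of upper triangular matrices, including $-1_2$.

\subsection{A hermitian space with a cusp}

Let $V$ be a complex hermitian space of signature $(p,q)$ with $p,q\geq 1$, the form being linear in the second argument. Put $Q(x)=(x,x)$. Let $L\subset V$ be a full lattice over the integers of an imaginary quadratic field $\F$ with $Q(L)\subset\Z$, and let $L^\sharp$ be its dual for the form $2\Re(\cdot,\cdot)$.

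Choose an orthogonal basis $v_1,\dots,v_{p+q}$, with $Q(v_j)=1$ for $j\leq p$ and $Q(v_j)=-1$ for $j>p$, and denote the coordinates by $z_j$. The last $q$ vectors span the base point $z_0$ of the domain $\Dom$ of negative $q$-planes. We write $x=x_++x_-$ with $x_-\in z_0$, $x_+\perp z_0$, and $\abs{x}^2=\sum\abs{z_j}^2$. The isotropic vectors
\[
\ell=\tfrac1{\sqrt2}(v_1+v_{p+q}),\qquad \ell'=\tfrac1{\sqrt2}(v_1-v_{p+q})
\]
are assumed to lie in $L\otimes\Q$. With $W=\{\ell,\ell'\}^\perp$, write $x=x_\ell\ell+x_0+\beta_x\ell'$, where $x_0\in W$. Then
\[
Q(x)=2\Re(\bar x_\ell\beta_x)+Q(x_0),\qquad \abs{x}^2=\abs{x_\ell}^2+\abs{x_0}^2+\abs{\beta_x}^2 .
\]
Every point of $\Dom$ is of the form $gz_0$ with $g=n(w,0)n(0,r)a(t)\mu$, where $w\in W$, $r\in\R$, $t>0$ and $\mu\in\mathrm{SU}(W)$. This isometry is given by
\begin{equation}\label{eq:g}
\begin{gathered}
g^{-1}x=t^{-1}(\omega-ir\beta_x)\,\ell+y_0+t\beta_x\ell',\\
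\omega=x_\ell+(w,x_0)-\tfrac12\beta_xQ(w),\qquad y_0=\mu^{-1}(x_0-\beta_xw).
\end{gathered}
\end{equation}

Let $\fa$ be the fractional ideal $\{\xi\in\C;\ \xi\ell\in L\}$ and let $\fb\subset\C$ be its dual for the pairing $\pair{\beta}{\xi}=2\Re(\bar\beta\xi)$. Thus $\beta_x\in\fb$ for $x\in L^\sharp$. Define $a_0,\alpha_0,\kappa_0>0$ by
\[
\fb\cap\R=a_0\Z,\qquad \Im\fb=\alpha_0\Z,\qquad \kappa_0=2a_0\alpha_0 .
\]
By duality,
\begin{equation}\label{eq:covol}
\Re\fa=\frac{1}{2a_0}\Z,\qquad \fa\cap i\R=\frac{i}{2\alpha_0}\Z,\qquad \vol(\C/\fa)=\frac1{2\kappa_0}.
\end{equation}

\subsection{Harmonic weak Maass forms}

Let $\rho_L$ be the Weil representation of $\Gamma$ on $\C[L^\sharp/L]$, as in \cite[Section 4]{Bo98}. Let $f=\sum_hf_h\mathfrak e_h$ belong to the space $\mathrm H_{k,L^-}$ of harmonic weak Maass forms of weight $k=2-p-q$ for $\bar\rho_L$. For $x\in L^\sharp$ we write $f_x$ for $f_{x+L}$. By \cite[Section 3]{BrF04}, we have $f_h(\tau)=\sum_{n\in\Z-Q(h)}c(h,n;v)e(nu)$ with
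\begin{equation}\label{eq:coeff}
c(h,n;v)=a^+(h,n)e^{-2\pi nv}+a^-(h,n)G_n(v)e^{2\pi nv}.
\end{equation}
Here $G_n(v)=\sum_jG_{n,j}v^j$ is a polynomial: $G_0(v)=v^{1-k}$, and for $n\neq0$
\[
G_n(v)=e^{-4\pi nv}\,\Gamma(1-k,-4\pi nv)=(-k)!\sum_{j=0}^{-k}\frac{(-4\pi nv)^j}{j!}.
\]
Moreover, there is an $n_0\geq0$ such that $a^+(h,n)=0$ for $n<-n_0$ and $a^-(h,n)=0$ for $n>n_0$. In the subspace $\mathrm H^+_{k,L^-}$ one has $a^-(h,n)=0$ for all $n\geq 0$, but we do not need this.

For any $n_1>n_0$ we have $f=O(e^{2\pi n_1v})$ on $\cF$. Each $\tau$ is equivalent to a point of $\cF$ whose imaginary part lies between $v$ and $\max(v,1/v)$. As $k\leq0$ and $\rho_L$ is unitary, it follows that
\begin{equation}\label{eq:growth}
\abs{f_h(\tau)},\ \abs{c(h,n;v)}\ \ll\ e^{2\pi n_1(v+1/v)},
\end{equation}
uniformly in $\tau$, $h$ and $n$.

\subsection{The Schwartz form and the lift}

Let $\varphi_0(x)=e^{-\pi\abs{x}^2}$, $\Da_j=\bar z_j-\frac1\pi\partial_{z_j}$ and $\overline\Da_j=z_j-\frac1\pi\partial_{\bar z_j}$. The Schwartz form of \cite[Section 3.3]{FH21} is
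\[
\psi=\frac{2i(-1)^{q-1}}{2^{2(q-1)}}\sum_{\underline\gamma,\underline\delta\in\{1,\dots,p\}^{q-1}}\Da_{\underline\gamma}\overline\Da_{\underline\delta}\,\varphi_0\otimes\Omega_{q-1}(\underline\gamma;\underline\delta),
\]
where $\Da_{\underline\gamma}=\prod_j\Da_{\gamma_j}$, and the $\Omega_{q-1}(\underline\gamma;\underline\delta)$ are fixed $(q-1,q-1)$-covectors at $z_0$. We treat one summand at a time. So fix $\underline\gamma,\underline\delta$, define a polynomial $P$ by $\Da_{\underline\gamma}\overline\Da_{\underline\delta}\varphi_0=P\varphi_0$, and put
\[
\phi(x,\tau)=v\,P(\sqrt{2v}\,x)\,e^{-2\pi v\abs{x}^2}e(uQ(x)),\qquad
F(\tau)=\sum_{x\in L^\sharp}f_x(\tau)\,\phi(g^{-1}x,\tau).
\]
The corresponding component of the lift is
\[
\Phi(g)=\int^{reg}F=\CT_{s=0}\ \lim_{T\to\infty}\int_{\cF\cap\{v\leq T\}}F(\tau)\,v^{-s-2}\,du\,dv ,
\]
where $\CT$ is the constant term of the meromorphic continuation from $\Re s\gg0$. That is, the value of $\Phi(z,f,\psi)$ at $gz_0$, pulled back by $g$, is obtained from the formula for $\psi$ on replacing each $\Da_{\underline\gamma}\overline\Da_{\underline\delta}\varphi_0$ by its $\Phi(g)$.

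On the polynomial factor in front of $\varphi_0$, the operators $\Da_j$ and $\overline\Da_j$ act as $2\bar z_j-\frac1\pi\partial_{z_j}$ and $2z_j-\frac1\pi\partial_{\bar z_j}$. These agree with $\partial_{X_j}$ and $\partial_{Y_j}$ on the function
\[
\exp\sum_{j\leq p}\Bigl(2X_j\bar z_j+2Y_jz_j-\tfrac2\pi X_jY_j\Bigr)=e^{-\Delta/8\pi}\exp\sum_{j\leq p}\bigl(2X_j\bar z_j+2Y_jz_j\bigr),
\]
where $\Delta=4\sum\partial_{z_j}\partial_{\bar z_j}$. Hence $P$ is the derivative $\prod_j\partial_{X_{\gamma_j}}\partial_{Y_{\delta_j}}$ of this function at $X=Y=0$. The right hand side shows that
\begin{equation}\label{eq:homog}
P=e^{-\Delta/8\pi}\prod_{j=1}^{q-1}4\bar z_{\gamma_j}z_{\delta_j}.
\end{equation}
The left hand side shows that $P$ is a polynomial in $z_1,\bar z_1$ times a polynomial $\tilde P(x_0)$, the latter coming from the indices other than $1$. Let $n_\gamma$ and $n_\delta$ count the entries $1$ in $\underline\gamma$ and $\underline\delta$, and put
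\[
N=n_\gamma+n_\delta,\qquad \partial=\partial_X^{n_\gamma}\partial_Y^{n_\delta}\big|_{X=Y=0},\qquad E(Z,\sigma)=\exp\Bigl(2\sqrt v\,Z\sigma-\frac{Z^2}{2\pi}\Bigr).
\]
If $\sqrt2z_1=x_\ell+\beta_x=\sigma_1+i\sigma_2$, then $4XY=(X+Y)^2+(iY-iX)^2$ gives
\begin{equation}\label{eq:factor}
P(\sqrt{2v}\,x)=\tilde P(\sqrt{2v}\,x_0)\cdot\partial\bigl[E(X+Y,\sigma_1)\,E(iY-iX,\sigma_2)\bigr].
\end{equation}
We denote by $\tilde P_m$ the homogeneous part of degree $m$ of $\tilde P$. In \cite{Hof22} it is called $P_{\tilde\gamma,\tilde\delta,m}$.

\section{Passage to a Poincar\'e series}\label{sec:poincare}

For $\zeta,\xi\in\C$ consider the Siegel theta function with characteristics $\zeta\ell$ and $\xi\ell$,
\[
\Theta(\tau;\zeta,\xi)=\sum_{x\in L^\sharp}\phi\bigl(g^{-1}(x+\xi\ell),\tau\bigr)\,e(-\pair{\beta_x}{\zeta})\,\mathfrak e_{x+L}.
\]
By \eqref{eq:homog} it is $v^q$ times the theta function of \cite[Section 4]{Bo98} for a lattice of signature $(2p,2q)$ and a homogeneous polynomial of degree $(2q-2,0)$. The standard transformation law \cite[Theorem 4.1]{Bo98} therefore reads
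\begin{equation}\label{eq:theta}
\Theta(\gamma\tau;a\zeta+b\xi,c\zeta+d\xi)=(c\tau+d)^{-k}\rho_L(\gamma)\,\Theta(\tau;\zeta,\xi),\qquad\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gamma .
\end{equation}

Let $U$ be either $\C$ or $i\R$, and let $\pr_U\colon\C\to U$ be the orthogonal projection. The lattice $\fa_U=\fa\cap U$ has dual $\fb_U=\pr_U\fb$ in $U$. For a row vector $\eta=(\beta,\beta')\in\fb_U^2$ put
\begin{equation}\label{eq:Feta}
F^U_\eta(\tau)=\frac{1}{\vol(U/\fa_U)}\sum_{\substack{x\in L^\sharp/\fa_U\ell\\ \pr_U\beta_x=\beta}}f_x(\tau)\int_U\phi\bigl(g^{-1}(x+\xi\ell),\tau\bigr)\,e(\pair{\beta'}{\xi})\,d\xi .
\end{equation}

\begin{lemma}\label{lemma:fourier}
We have $F=\sum_{\eta\in\fb_U^2}F^U_\eta$, absolutely and locally uniformly in $\tau$ and $g$. Further, $F^U_\eta(\gamma\tau)=F^U_{\eta\gamma}(\tau)$ for $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
The function $\sum_hf_h(\tau)\Theta_h(\tau;\zeta,\xi)$ is smooth in $\tau$, $g$ and $(\zeta,\xi)\in(U/\fa_U)^2$. Its Fourier coefficient at the character $e(-\pair\beta\zeta-\pair{\beta'}\xi)$ is \eqref{eq:Feta}. Evaluating the Fourier series at $\zeta=\xi=0$ gives the first claim. By \eqref{eq:theta} the function is invariant under $(\tau,\zeta,\xi)\mapsto(\gamma\tau,a\zeta+b\xi,c\zeta+d\xi)$, and comparing Fourier coefficients gives the second.
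\end{proof}

We shall evaluate \eqref{eq:Feta} only for $\beta=0$. Define
\[
\cX_1=\{x\in L^\sharp;\ \beta_x=0\}/\fa\ell,\qquad
\cX_2=\{x\in L^\sharp;\ \beta_x\in\R^\times\}/(\fa\cap i\R)\ell .
\]
Put $F_0=F^\C_{(0,0)}$ and $S_1=\sum_{\beta'\neq0}F^\C_{(0,\beta')}$. In both, $x$ runs over $\cX_1$. Let $S_2$ be the part of $\sum_{\beta'\neq0}F^{i\R}_{(0,\beta')}$ in which $x$ runs over $\cX_2$.

\begin{proposition}\label{prop:poincare}
For every $g$,
\[
F(\tau)=F_0(\tau)+\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(S_1+S_2)(\gamma\tau).
\]
\end{proposition}

\begin{proof}
The rank of $\eta$ is the dimension of the real span of its entries. Fix representatives $\gamma$ for $\Gamma_\infty\backslash\Gamma$; their bottom rows are the coprime pairs up to sign. As $\fb_U$ is discrete, each $\eta$ of rank one is uniquely of the form $(0,\beta')\gamma$ with $0\neq\beta'\in\fb_U$. So Lemma \ref{lemma:fourier} gives
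\begin{equation}\label{eq:rankone}
\sum_{\operatorname{rank}\eta\leq1}F^U_\eta(\tau)=F^U_{(0,0)}(\tau)+\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\ \sum_{\beta'\neq0}F^U_{(0,\beta')}(\gamma\tau).
\end{equation}
By \eqref{eq:g}, the vector $g^{-1}(x+\xi\ell)$ depends on $\xi$ and $r$ only through $\xi-ir\beta_x$. Hence, whenever $i\beta_x\in U$, the term of $x$ in \eqref{eq:Feta} depends on $r$ through the factor
\[
e(\kappa r),\qquad \kappa=2\Im(\bar\beta_x\beta')\in\kappa_0\Z .
\]

First take $U=\C$. Then this applies to all terms, and $\kappa=0$ exactly when $\operatorname{rank}\eta\leq1$. So the mean $F^\circ$ of $F$ over $0\leq r\leq1/\kappa_0$ is given by \eqref{eq:rankone}, that is,
\[
F^\circ(\tau)=F_0(\tau)+\sum_\gamma S_1(\gamma\tau).
\]
Now take $U=i\R$. Every $\eta$ has rank at most one, so \eqref{eq:rankone} is $F$ itself. On its right hand side all $\beta_x$ are real, so that $i\beta_x\in U$, and $\kappa\neq0$ exactly for the terms of $S_2$. Subtracting the mean gives
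\[
F(\tau)-F^\circ(\tau)=\sum_\gamma S_2(\gamma\tau).\qedhere
\]
\end{proof}

\section{The Fourier-Jacobi expansion}\label{sec:FJ}

\subsection{The expansion over lattice vectors}

\begin{notation}\label{not:main}
For $x\in\cX_1\cup\cX_2$ let $\omega$ and $y_0$ be as in \eqref{eq:g}, and let $n=-Q(x)$. For $x\in\cX_1$ put $y=y_0$. For $x\in\cX_2$ put
\[
y=t^{-1}\Re(\omega)\,\ell+y_0+t\beta_x\ell',\qquad \sigma=t^{-1}\Re\omega+t\beta_x .
\]
In both cases $n=-Q(y)=\abs{y_-}^2-\abs{y_+}^2$, so \eqref{eq:coeff} becomes
\begin{equation}\label{eq:decay}
c(x,n;v)e^{-2\pi v\abs y^2}=a^+(x,n)e^{-4\pi v\abs{y_-}^2}+a^-(x,n)G_n(v)e^{-4\pi v\abs{y_+}^2}.
\end{equation}
Call $x$ \emph{exceptional} if $a^+(x,n)\neq0$ and $y_-=0$, or if $a^-(x,n)\neq0$ and $y_+=0$. This forces $\abs y^2\leq n_0$.

For $B>0$ we have the classical integrals
\[
\cK_\nu(A,B)=\int_0^\infty e^{-Av-B/v}v^{\nu-1}dv=
\begin{cases}2(B/A)^{\nu/2}K_\nu(2\sqrt{AB})&(A>0),\\ \Gamma(-\nu)B^\nu&(A=0,\ \Re\nu<0).\end{cases}
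\]
The integral of \eqref{eq:decay} against $e^{-B/v}v^{\nu-1}dv$ is thus
\begin{equation}\label{eq:I}
\cI_\nu(x,B)=a^+(x,n)\,\cK_\nu(4\pi\abs{y_-}^2,B)+a^-(x,n)\sum_jG_{n,j}\,\cK_{\nu+j}(4\pi\abs{y_+}^2,B),
\end{equation}
where terms with a vanishing coefficient are omitted. Finally, define polynomials $H_d$ by
\begin{equation}\label{eq:H}
\sum_{d=0}^NH_d(\sigma,\rho)v^d=2^N\exp\Bigl(-\frac{\partial_\sigma^2}{8\pi v}\Bigr)\bigl[(v\sigma+\rho)^{n_\gamma}(v\sigma-\rho)^{n_\delta}\bigr].
\end{equation}
\end{notation}

\begin{theorem}\label{thm:main}
Let $f\in\mathrm H_{k,L^-}$ and $t>t_0=\sqrt{n_0}/\min(a_0,\alpha_0)$. Then for all $w$, $r$ and $\mu$,
\[
\Phi(g)=\sum_{\kappa\in\kappa_0\Z}c_\kappa(t,w,\mu)\,e(\kappa r),
\]
with the following coefficients.
\begin{enumerate}
\item For $\kappa\neq0$,
\begin{multline}\label{eq:ck}
c_\kappa=\sqrt2\,\alpha_0t\sum_{\substack{x\in\cX_2,\ \alpha\in\alpha_0\Z\\2\alpha\beta_x=\kappa}}e(-2\alpha\Im\omega)\\
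\cdot\sum_{m,d}2^{m/2}\tilde P_m(y_0)\,H_d(\sigma,t\alpha)\,\cI_{d+\frac{m-N-1}2}(x,2\pi t^2\alpha^2).
\end{multline}
The sum over all $x\in\cX_2$ and $\alpha\neq0$ converges absolutely, and no such $x$ is exceptional.
\item The constant coefficient is
\begin{multline}\label{eq:c0}
c_0=\Phi_0+\kappa_0t^2(2it)^N\CT_{s=0}\sum_{x\in\cX_1}\ \sum_{0\neq\beta'\in\fb}\bar\beta'^{\,n_\gamma}\beta'^{\,n_\delta}\,e(-\pair{\beta'}\omega)\\
\cdot\sum_m2^{m/2}\tilde P_m(y_0)\,\cI_{\frac{m-N}2-1-s}(x,2\pi t^2\abs{\beta'}^2).
\end{multline}
The series converges absolutely for $\Re s\gg0$. Without the finitely many exceptional $x$ it does so for all $s$, and in that part one may put $s=0$.
\item The term $\Phi_0=\int^{reg}F_0$ vanishes if $N>0$, in particular if $p=1<q$. If $N=0$, then
\[
\Phi_0=\kappa_0t^2\int^{reg}\sum_{x\in\cX_1}f_x(\tau)\,\tilde P(\sqrt{2v}\,y_0)\,e^{-2\pi v\abs{y_0}^2}e(uQ(x)),
\]
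which is $t^2$ times a function of $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $S=S_1+S_2$ and $S'(\tau)=\sum_{\gamma\neq1}S(\gamma\tau)$, the sum being over the non-trivial cosets in $\Gamma_\infty\backslash\Gamma$. Then $F-F_0=S+S'$ by Proposition \ref{prop:poincare}. Modulo $\Gamma_\infty$, the corresponding translates $\gamma\cF$ tile the part $\cF'$ of the strip $\abs u\leq\frac12$ below $\cF$. By Lemma \ref{lemma:estimate} we have $S=O(e^{-c/v})$ on $\cF'$, and $\Im\tau\leq1/\Im\gamma\tau$ for $\gamma\notin\Gamma_\infty$. Hence
\[
\int_\cF S'\,v^{-s-2}du\,dv\qquad\text{and}\qquad\int_{\cF'}S\,v^{-s-2}du\,dv
\]
converge absolutely for all $s$ and are entire. They agree at $s=0$, by invariance of the measure. Therefore
\[
\Phi(g)=\Phi_0+\CT_{s=0}\int_0^\infty\Bigl(\int_{-1/2}^{1/2}S(\tau)\,du\Bigr)v^{-s-2}\,dv .
\]
Insert the terms of $S$ from Lemma \ref{lemma:terms}. The inner integral replaces $f_x(\tau)e(uQ(x))$ by $c(x,n;v)$. Lemma \ref{lemma:estimate} allows us to take the outer integral term by term and gives the assertions on convergence. Each power of $v$ then produces one function \eqref{eq:I}. In this way $S_2$ gives \eqref{eq:ck} and $S_1$ gives \eqref{eq:c0}. Part 3 is the case $\beta'=0$ of Lemma \ref{lemma:terms}.
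\end{proof}

\subsection{The expansion over orbits}

Formula \eqref{eq:c0} already has the shape given in \cite{Hof22}. We now put \eqref{eq:ck} into that shape too. This is needed only for the comparison.

Let $\eta=(a,\beta')\in\fb^2$ with $a>0$, $\beta'=b+i\alpha$ and $\alpha\neq0$. For $x\in L^\sharp/\fa\ell$ with $\beta_x=a$, and for any $n\in\Z-Q(x)$, put
\begin{gather*}
\mathrm A=n+Q(y_0)-2t^2a^2,\qquad \mathbb A=\tfrac12\bigl(n+Q(y_0)+2t^2a^2\bigr)^2+4t^2a^2\abs{y_{0,-}}^2,\\
\mathbf B=2a^2\alpha^2,\qquad \mathbf C=b/a,\qquad \sum_MR(\eta,M)T^M=(\bar\beta'+aT)^{n_\gamma}(\beta'+aT)^{n_\delta}.
\end{gather*}
With $\cV_{p+q,1-\nu}(A,B,c)=\int_0^\infty\Gamma(1-k,cv)e^{-Av-B/v}v^{\nu-1}dv$, let
\[
A^+_\nu=t^{2\nu}\Bigl(\frac{\mathbb A}{\mathbf B}\Bigr)^{-\nu/2}K_\nu\Bigl(\frac{2\pi}{a^2}\sqrt{\mathbb A\mathbf B}\Bigr),\qquad
A^-_\nu=\tfrac12\cV_{p+q,1-\nu}\Bigl(\frac{\pi\mathbb A}{t^2a^2},\frac{\pi t^2\mathbf B}{a^2},-4\pi n\Bigr),
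\]
except that $A^-_\nu=A^+_{\nu+1-k}$ when $n=0$.

\begin{corollary}[Hofmann's formula]\label{cor:orbits}
For $t>t_0$ and $\kappa\neq0$,
\begin{multline*}
c_\kappa=2\kappa_0\sum_{\substack{a>0,\ \alpha\\2a\alpha=\kappa}}\ \sum_{x,n}\ \sum_{b\bmod a}e\bigl(-\pair{\beta'}{x_\ell}-\mathbf C(n+Q(x_0))+2\alpha\Im(x_0,w)\bigr)\\
\cdot\frac{(2i)^Nt^{N+2}}{ta}\sum_m2^{\frac{m+1}2}\tilde P_m(y_0)\sum_{M=0}^NR(\eta,M)\sum_{\substack{j,h\geq0\\2j+h\leq M}}\frac{M!}{j!\,h!\,(M-2j-h)!}\\
\cdot\frac{(i\mathrm A)^h(-\mathbf C)^{M-2j-h}}{2^{h+3j}\pi^j(ta)^{2h+2j}}\,\bigl[a^+(x,n)A_\nu^++a^-(x,n)A^-_\nu\bigr],
\end{multline*}
where $\nu=h+j+\frac12(m-N-1)$.
\end{corollary}

\begin{proof}
Since $f_{-x}=f_x$ and $\phi$ is even, $(x,\alpha)$ and $(-x,-\alpha)$ contribute equally to \eqref{eq:ck}. So take $x\in\cX_2$ with $\beta_x=a>0$, and $n=-Q(x)$. The equation $Q(y)=-n$ says $2a\Re\omega=-n-Q(y_0)$. It follows that $\sigma=-\mathrm A/(2ta)$ and $4t^2a^2\abs{y_-}^2=\mathbb A$, so the square bracket is $\frac12\cI_\nu(x,2\pi t^2\alpha^2)$.

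For any real $b$, the substitution $T=-iv\sigma/(ta)-\mathbf C$ turns \eqref{eq:H} into
\[
\sum_dH_d(\sigma,t\alpha)v^d=(2it)^N\exp\Bigl(\frac{v\,\partial_T^2}{8\pi t^2a^2}\Bigr)\sum_MR(\eta,M)T^M\Big|_{T=\frac{iv\mathrm A}{2t^2a^2}-\mathbf C}\,.
\]
By the binomial theorem this yields the sums over $M$, $j$ and $h$ in the statement, with $d=h+j$. The identity holds for every value of $\mathrm A$, so those sums never depend on $b$.

It remains to sum the phase over $b$, now for arbitrary $n\in\Z-Q(x)$. The phase equals $e(-2\alpha\Im\omega)\,e(-\frac ba(n+Q(x)))$, and $b$ runs over a coset of $a_0\Z$ modulo $a$. By \eqref{eq:covol}, the sum vanishes unless $n+Q(x)\in(a/a_0)\Z=2a\Re\fa$. This condition means that the class of $x$ modulo $\fa\ell$ contains a vector of norm $-n$, which is then unique in $\cX_2$. For that representative the sum is $(a/a_0)e(-2\alpha\Im\omega)$. As $\kappa_0=2a_0\alpha_0$, we recover \eqref{eq:ck}.
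\end{proof}

\begin{remark}\label{rmk:corrections}
Corollary \ref{cor:orbits} and \eqref{eq:c0} are the formulas of \cite[Theorem 6.3]{Hof22}, where the sum over $x_0$ is implicit. If $t_0<1$, setting $g=1$ gives those of \cite[Theorem 5.2]{Hof22}. The printed versions need the following changes.
\begin{enumerate}
\item The factor $(-i\sqrt\pi)^N$ should be $(2i)^N$. Indeed, on $\beta_x=0$ we have $\Da_1\varphi_0=\sqrt2\,\bar x_\ell\varphi_0$. Its partial Fourier transform is $i\sqrt2\,\bar\beta'\hat\varphi_0$, whereas \cite[Lemma 3.2]{Hof22} has the constant $-i\sqrt{\pi/2}$.
\item The covolume factor $\kappa_0$ has to be supplied. In rank two, so does $(ta)^{-1}$, which is still present, for $t=1$, in \cite[Lemma 8.1]{Hof22}. The frequency is $\kappa=2a\alpha$, as in \cite[Section 7]{Hof22}.
\item The incomplete Gamma function in the expansion of $f$ must be multiplied by $e(n\tau)$ rather than $e(nu)$. This removes the shift by $-2\pi n$ from the first argument of $\cV$.
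\item In rank one, the index, the phase and the powers of $\beta'$ and $\bar\beta'$ are those of \eqref{eq:c0}. The Bessel function has argument $4\sqrt2\pi t\abs{\beta'}\abs{y_{0,-}}$, the first two arguments of $\cV$ are $4\pi\abs{y_{0,-}}^2$ and $2\pi t^2\abs{\beta'}^2$, and the exceptional terms need the parameter $s$.
\end{enumerate}
\end{remark}

\section{Examples in signature \texorpdfstring{$(p,1)$}{(p,1)}}

Let $q=1$ and let $f$ be weakly holomorphic. Then $N=0$ and $\tilde P=H_0=1$. Since $\cK_{-1/2}(A,B)=\sqrt{\pi/B}\,e^{-2\sqrt{AB}}$, the contribution of $(x,\alpha)$ to \eqref{eq:ck} is
\begin{equation}\label{eq:pone}
\frac{\alpha_0}{\abs\alpha}\,a^+(x,n)\,e^{-4\pi\abs\alpha\,\abs{t^2\beta_x-\Re\omega}}\,e(-2\alpha\Im\omega).
\end{equation}

\begin{example}
The vector $\mathfrak z=t\,g(\ell'-\ell)$ spans $gz_0$, and $(x,\mathfrak z)=\bar\omega+ir\beta_x-t^2\beta_x$ for $x\in\cX_2$. If $t>t_0$ and $a^+(x,n)\neq0$, then $2\beta_x(t^2\beta_x-\Re\omega)=2t^2\beta_x^2+n+Q(y_0)$ is positive. Summing over $\alpha$ we get
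\[
\Phi(g)-c_0=-2\sum_{x\in\cX_2,\ \beta_x>0}a^+(x,-Q(x))\log\bigl|1-e^{4\pi\alpha_0(x,\mathfrak z)}\bigr|^2 .
\]
This gives the infinite product in the Borcherds form, cf.\ \cite[Section 7]{Hof22} and \cite[Section 2.3]{K16}.
\end{example}

\begin{example}\label{ex:diverge}
A lower bound for $t$ cannot be dispensed with. Let $\F=\Q(i)$, regard $E_8$ as a $\Z[i]$-lattice, and take the unimodular lattice $L=\Z[i]\ell\oplus E_8\oplus\frac12\Z[i]\ell'$ of signature $(5,1)$. Then $a_0=\alpha_0=\frac12$. Let $f$ be the quotient of $E_4^2$ by the discriminant function, of weight $-4$. Its coefficients $a^+(n)$ are at least those of the reciprocal of the discriminant function, which are positive and of size $e^{(4\pi+o(1))\sqrt n}$.

At $g=1$ all terms \eqref{eq:pone} are non-negative. For a positive integer $\kappa$, the pair $x=\kappa(\ell'-\ell)$, $\alpha=\frac12$ contributes
\[
a^+(2\kappa^2)\,e^{-4\pi\kappa}\geq e^{(4\pi(\sqrt2-1)+o(1))\kappa}
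\]
to \eqref{eq:ck}. So these coefficients grow exponentially, and the series diverges at $t=1$, $w=0$ for every $r$. The changes in Remark \ref{rmk:corrections} do not affect this growth. If one wants the hermitian form to be $\Z[i]$-valued and $\ell'\in L$, one passes to the sublattice $\Z[i]\ell\oplus2E_8\oplus\Z[i]\ell'$ and extends $x\mapsto f_x$ by zero. This gives the same series.
\end{example}

\section{Calculation of the unfolding integral}\label{sec:unfolding}

It remains to prove the two lemmas used for Theorem \ref{thm:main}. We keep Notation \ref{not:main}.

\subsection{The terms of the integrand}

\begin{lemma}\label{lemma:terms}
For $j=1,2$, the term of $S_j$ indexed by $x$ and $\beta'$ is
\[
f_x(\tau)e(uQ(x))\;\tilde P(\sqrt{2v}\,y_0)\;v^{-N/2}\,e^{-2\pi v\abs y^2-2\pi t^2\abs{\beta'}^2/v}\cdot\Pi_j ,
\]
where, with $\beta'=i\alpha$ in the second case,
\begin{align*}
\Pi_1&=\kappa_0t^2(2it)^N\bar\beta'^{\,n_\gamma}\beta'^{\,n_\delta}\,e(-\pair{\beta'}\omega),\\
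\Pi_2&=\sqrt{2v}\,\alpha_0t\,e(2\alpha\beta_xr-2\alpha\Im\omega)\sum_dH_d(\sigma,t\alpha)v^d .
\end{align*}
For $\beta'=0$ the first formula gives the terms of $F_0$.
\end{lemma}

\begin{proof}
Completing the square gives
\begin{equation}\label{eq:gauss}
\int_\R E(Z,\lambda)\,e^{-2\pi v\lambda^2}e(2\rho\lambda)\,d\lambda=\frac{1}{\sqrt{2v}}\,e^{-2\pi\rho^2/v}\exp\Bigl(\frac{2iZ\rho}{\sqrt v}\Bigr).
\end{equation}
In \eqref{eq:Feta} substitute $\xi=t\xi'-\pr_U(\omega-ir\beta_x)$. Then $g^{-1}(x+\xi\ell)=y+\xi'\ell$, and we have $Q(y+\xi'\ell)=Q(x)$ and $\abs{y+\xi'\ell}^2=\abs y^2+\abs{\xi'}^2$. By \eqref{eq:factor} the integral becomes
\[
t^{\dim_\R U}\,e(-\pair{\beta'}{\omega-ir\beta_x})\;v\,\tilde P(\sqrt{2v}\,y_0)\,e^{-2\pi v\abs y^2}e(uQ(x))\cdot\partial J,
\]
where
\[
J=\int_UE(X+Y,\sigma_1)\,E(iY-iX,\sigma_2)\,e^{-2\pi v\abs{\xi'}^2}e(t\pair{\beta'}{\xi'})\,d\xi' .
\]
For $U=\C$ we have $\xi'=\sigma_1+i\sigma_2$. Applying \eqref{eq:gauss} in both variables,
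\[
J=\frac1{2v}\,e^{-2\pi t^2\abs{\beta'}^2/v}\exp\Bigl(\frac{2it}{\sqrt v}\bigl(X\bar\beta'+Y\beta'\bigr)\Bigr).
\]
For $U=i\R$ we have $\sigma_1=\sigma$ and $\xi'=i\sigma_2$. Apply \eqref{eq:gauss} in $\sigma_2$ and write the other factor as $E(Z,\sigma)=\exp(-\partial_\sigma^2/8\pi v)\,e^{2\sqrt vZ\sigma}$. This gives
\[
J=\frac1{\sqrt{2v}}\,e^{-2\pi t^2\alpha^2/v}\exp\Bigl(-\frac{\partial_\sigma^2}{8\pi v}\Bigr)\exp\Bigl(\frac2{\sqrt v}\bigl(X(v\sigma+t\alpha)+Y(v\sigma-t\alpha)\bigr)\Bigr).
\]
In both cases the last exponent is linear in $X$ and $Y$, so $\partial J$ can be read off. Finally, by \eqref{eq:covol}, the factor $\vol(U/\fa_U)^{-1}$ is $2\kappa_0$ in the first case and $2\alpha_0$ in the second.
\end{proof}

\subsection{Convergence}

\begin{lemma}\label{lemma:estimate}
Let $t>t_0$. There are only finitely many exceptional $x$, all in $\cX_1$. Expand the polynomial factors in Lemma \ref{lemma:terms} in powers of $\sqrt v$. Then for some $c>0$ the following holds for the terms of $S_1+S_2$.
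\begin{enumerate}
\item For $v\leq1$, the sum of their absolute values is $O(e^{-c/v})$.
\item For $v\geq1$, the sum of the absolute values of their means over $u$ grows at most polynomially in $v$. It is $O(e^{-cv})$ if the exceptional $x$ are omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $x\mapsto y$ is induced by a real linear map with kernel $U\ell$, and $\fa_U\ell$ is a full lattice in this kernel. So it sends $\cX_j$ into a lattice, with fibres of bounded size.

Put $n_2=t^2\min(a_0,\alpha_0)^2>n_0$. In every term $t^2\abs{\beta'}^2\geq n_2$. Also $\abs y^2\geq t^2\beta_x^2\geq n_2$ on $\cX_2$, and $\abs y^2\geq n_2$ for all but finitely many $x\in\cX_1$. This proves the claim on exceptional vectors.

Choose $n_1$ with $n_0<n_1<n_2$ and let $\varepsilon=1-n_1/n_2$. By \eqref{eq:growth}, each term is bounded by a fixed polynomial in $v^{\pm1/2}$, $\abs y$ and $\abs{\beta'}$ times
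\[
\exp\bigl(-2\pi v(\abs y^2-n_1)-2\pi\varepsilon t^2\abs{\beta'}^2/v\bigr).
\]
For $v\leq1$ the sum over $x$ is bounded by a power of $1/v$, while the sum over $\beta'\neq0$ decays exponentially in $1/v$. This proves part 1. For $v\geq1$ the sum over $\beta'$ is bounded by a power of $v$, while the sum over the $x$ with $\abs y^2\geq n_2$ decays exponentially in $v$. For each of the finitely many other $x$, the mean over $u$ contains the factor \eqref{eq:decay}. This grows at most polynomially, and decays exponentially unless $x$ is exceptional.
\end{proof}

The argument for part 2, without the sum over $\beta'$, also applies to $F$ and $F_0$. It shows that for $v\geq1$ their means over $u$ are polynomials in $\sqrt v$ up to an exponentially small error. In particular, the regularized integrals $\Phi(g)$ and $\Phi_0$ exist for every $f\in\mathrm H_{k,L^-}$.

\end{document}
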